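\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{thrm*}{Theorem}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{abstract}
Calabrese and Pirisi proved that a scheme of finite type over a field is determined, away from a closed subset of dimension less than $k$, by its category of coherent sheaves modulo those supported in dimension less than $k$.
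We give a short proof of their theorem in its full generality.
Instead of reconstructing a ringed space from the category, we write the isomorphism down on affine charts.
\end{abstract}
\title{A short proof of the birational Gabriel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By a theorem of Gabriel, a variety can be recovered from its category of coherent sheaves.
After dividing out the torsion sheaves, only the function field is left.
Calabrese and Pirisi \cite{cp} described what happens between these two cases, and the purpose of this note is to give a short proof of their result.

Let $\cC_k(X)$ be the quotient of $\Coh(X)$ by the sheaves whose support has dimension less than $k$.
Call $X$ and $Y$ \emph{isomorphic outside of dimension $k-1$} if they become isomorphic once a closed subset of dimension less than $k$ is removed from each.
\begin{thrm*}[{\cite[Theorem 3.7]{cp}}]
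Let $R$ be a finitely generated algebra over a field, and let $X$, $Y$ be schemes of finite type over $R$.
There is an $R$-linear equivalence $\cC_k(X) \simeq \cC_k(Y)$ if and only if the $R$-schemes $X$ and $Y$ are isomorphic outside of dimension $k-1$.
\end{thrm*}
The schemes may be reducible, non-reduced and non-separated.
This is Theorem \ref{main} below, and the version for isomorphisms in codimension $c$ is Corollary \ref{codim}.

The proof rests on one formula.
Let $\Phi$ be an equivalence, and let $b$ be a function on an affine open subset of $Y$.
Over that subset $b$ acts on every sheaf, and in particular on $\Phi(\cO_X)$, whatever this sheaf may be.
Carrying the action back through $\Phi$ gives a locally defined endomorphism of $\cO_X$, which is a function.
The map $f\colon X \dashrightarrow Y$ is thus given by
\[
f^*b = \Phi^{-1}\bigl(b \cdot \id_{\Phi(\cO_X)}\bigr).
\]
For this to make sense, $\Phi$ must restrict to open subsets.
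It does, because the support of an object of $\cC_k(X)$ is detected by its simple quotients.

The same tools give the second theorem of \cite{cp}, whose notation is recalled in Section \ref{autosection}.
\begin{thrm*}[{\cite[Theorem 4.1]{cp}}]
For $X$ as above, $\Aut(\cC_k(X)) \simeq \Aut_{\geq k}(X) \ltimes \Pic_{\geq k}(X)$.
\end{thrm*}

\subsection*{Previous work}
The case $k=0$ is due to Gabriel \cite{gabriel}; see \cite{rosenberg,brand,cg} for generalizations.
The usual proofs find the points of $X$ by classifying indecomposable injectives, spectral objects or Serre subcategories, and find the functions as centres of quotient categories \cite{gabriel,brand,perego}.
We borrow the use of centres, and need none of these classifications.
Meinhardt and Partsch \cite{mp} treated smooth projective varieties in codimensions $0$ and $1$.
For normal surfaces, Bodzenta and Bondal \cite{bb} use the simple objects of $\cC_1(X)$, together with centres, in a related reconstruction from reflexive sheaves.

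The only earlier proof of the general theorem that we know is the original one.
It shows by d\'evissage that the dimension filtration is intrinsic \cite[1.4, 1.7]{cp}, assembles a locally ringed space from the simple objects of all the $\cC_d(X)$ with $d \geq k$ \cite[2.1--2.3]{cp}, proves that $\Phi(\cO_X)$ is invertible \cite[2.7]{cp}, and then extends an isomorphism of ringed spaces to open subschemes \cite[3.1--3.3]{cp}.
Our proof omits the first three steps.
From the fourth it keeps the construction of a morphism chart by chart, but it needs no criterion for a morphism to be a local isomorphism.

Several of our preliminary lemmas have antecedents, although all are proved here.
Lemma \ref{hom} and its graph argument come from \cite[Lemma 3.6]{mp} and \cite[Lemma 1.5]{cp}.
The two assertions of Lemma \ref{simple} are found in \cite[Lemmas 2.4 and 1.6]{cp}; we shorten the argument by deducing the second from the first.
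The removal of closures in Lemma \ref{glue} is taken from the proof of \cite[Lemma 2.1]{cp}, localization at a point appears in \cite[Lemma 2.5]{cp}, and Lemma \ref{germ} is standard (compare \cite[Lemma 3.3]{cp}).

\subsection*{Conventions}
Except in Remark \ref{base}, $R$ is a finitely generated commutative algebra over a field.
Schemes are of finite type over $R$, their morphisms are $R$-morphisms, and equivalences are $R$-linear.
The integers $k,l$ are non-negative; negative values give the same statements as $0$.
We write $F_U$ for the restriction of a sheaf to an open subset, $F_x$ for its stalk, and $f^*_x \colon \cO_{Y,f(x)} \to \cO_{X,x}$ for the map on local rings induced by a morphism $f$.

We use the following textbook facts.
For $F,G$ coherent, $\mathcal Hom(F,G)_x = \Hom_{\cO_{X,x}}(F_x,G_x)$ \cite[III.6.8]{hart}.
A coherent sheaf on an open subset of $X$ extends to a coherent sheaf on $X$ \cite[Ex.~II.5.15]{hart}.
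The dimension of an integral scheme of finite type over a field is the transcendence degree of its function field \cite[Ex.~II.3.20]{hart}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Quotient categories}
We recall the basic properties of the quotient of an abelian category $\mathcal A$ by a Serre subcategory $\mathcal S$; see \cite[Ch.~III]{gabriel} and \cite[Ex.~8.12]{ks}.
The category $\mathcal A/\mathcal S$ has the same objects as $\mathcal A$, and is obtained by inverting the morphisms $s$ whose kernel and cokernel lie in $\mathcal S$.
Any two parallel morphisms in it can be written as fractions $ts^{-1}$, $t's^{-1}$ with a common denominator.
It is abelian, and the projection $\mathcal A \to \mathcal A/\mathcal S$ is exact, has kernel $\mathcal S$, and is universal among exact functors killing $\mathcal S$.

\subsection{Localizing at a set of points}
For an arbitrary subset $W \subset X$, put
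\[
\cC(X,W) = \Coh(X) \big/ \{F \mid F_x = 0 \text{ for all } x \in W\}.
\]
\begin{lem}\label{hom}
There is an identification, $R$-linear and compatible with composition,
\[
\Hom_{\cC(X,W)}(F,G) = \varinjlim_{U \supset W} \Hom(F_U,G_U),
\]
where $U$ runs over the open neighbourhoods of $W$.
\end{lem}
\begin{proof}
The morphisms being inverted are those which are isomorphisms on a neighbourhood of $W$.
Hence $ts^{-1} \mapsto t_U s_U^{-1}$ is a well-defined $R$-linear map from left to right, compatible with composition.
If $ts^{-1}$ and $t's^{-1}$ go to the same element, then the image of $t-t'$ has zero stalks on $W$, so $t=t'$ in $\cC(X,W)$.
This proves injectivity.

For surjectivity, let $j\colon U \to X$ be an open neighbourhood of $W$ and let $u \colon F_U \to G_U$.
The kernel $E$ of the map $F \oplus G \to j_*G_U$, $(p,q) \mapsto u(p)-q$, is coherent, and $E_U$ is the graph of $u$.
If $s\colon E \to F$ and $t\colon E \to G$ are the projections, then $ts^{-1}$ goes to $u$.
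\end{proof}
For $x \in W$, the stalk at $x$ is an exact functor on $\cC(X,W)$.
By the lemma, a morphism is zero (respectively invertible) if and only if all these stalks are.
For a single point we get
\begin{equation}\label{stalk}
\Hom_{\cC(X,x)}(F,G) = \Hom_{\cO_{X,x}}(F_x,G_x).
\end{equation}

The \emph{centre} of an additive category is the ring of natural endomorphisms of its identity functor.
\begin{lem}\label{centre}
Scalar multiplication identifies $\cO_{X,x}$ with the centre of $\cC(X,x)$.
\end{lem}
\begin{proof}
By \eqref{stalk}, an element $\eta$ of the centre acts on $\cO_X$ by a unique $a \in \cO_{X,x}$.
Naturality with respect to $m \in F_x = \Hom_{\cC(X,x)}(\cO_X,F)$ gives $\eta_F(m) = am$, so $\eta_F = a \cdot \id_F$.
\end{proof}

\subsection{Points of dimension $k$}
Let $X_{(k)}$ be the set of points whose closure has dimension exactly $k$.
An open subset of $X$ is \emph{big} if it contains $X_{(k)}$.
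\begin{lem}\label{dim}
Let $D \subset X$ be locally closed.
Then $D_{(k)} = D \cap X_{(k)}$, and this set is empty if and only if $\dim D < k$.
Moreover $\dim D = \dim \overline D$.
\end{lem}
\begin{proof}
Whether it is taken in $D$ or in $X$, the closure of $x \in D$ has dimension equal to the transcendence degree of $\kappa(x)$ over the ground field.
This gives the first claim, and also the last, since $D$ and $\overline D$ have the same generic points.
For the second, note that a longest chain $Z_0 \subsetneq \dots \subsetneq Z_d$ of irreducible closed subsets of $D$ has $\dim Z_i = i$.
\end{proof}
So an open subset is big exactly when its complement has dimension less than $k$, and
\[
\cC_k(X) = \cC(X,X_{(k)}).
\]
For $x \in X_{(k)}$, let $P_x$ be the structure sheaf of the reduced subscheme $\overline{\{x\}}$.
Its stalk at $x$ is $\kappa(x)$, and its stalks at the other points of $X_{(k)}$ vanish.
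An object is \emph{simple} if it is non-zero and has no proper non-zero subobject.
\begin{lem}\label{simple}
For $x \in X_{(k)}$, we have $F_x \neq 0$ if and only if $\Hom_{\cC_k(X)}(F,P_x) \neq 0$.
The assignment $x \mapsto P_x$ is a bijection from $X_{(k)}$ to the set of isomorphism classes of simple objects of $\cC_k(X)$.
\end{lem}
\begin{proof}
If $F_x = 0$, every morphism $F \to P_x$ has zero stalks on $X_{(k)}$, so it is zero.
If $F_x \neq 0$, Nakayama's lemma gives a non-zero map $F_x \to \kappa(x)$.
Extend it to a map $F \to P_x$ on a neighbourhood $U$ of $x$, and then by zero to the big open subset $U \cup (X \setminus \overline{\{x\}})$.
This is a non-zero morphism in $\cC_k(X)$.

The stalks of a monomorphism $F \to P_x$ are injective, so they are either all zero or all bijective.
Hence $P_x$ is simple.
Any simple object has a non-zero stalk at some $x \in X_{(k)}$, so it has a non-zero morphism to $P_x$, which must be an isomorphism.
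Finally, the $P_x$ are distinguished from one another by their stalks.
\end{proof}

Sections can be glued after checking compatibility at the points of $X_{(k)}$ only.
\begin{lem}\label{glue}
Let $H$ be a sheaf of sets on $X$, let $U_i$ be open subsets covering $X_{(k)}$, and let $s_i \in H(U_i)$.
Suppose that $s_i$ and $s_j$ have the same germ at each point of $U_i \cap U_j \cap X_{(k)}$.
Then there is a section of $H$ on a big open subset which, for every $i$, has the same germ as $s_i$ at each point of $U_i \cap X_{(k)}$.
\end{lem}
\begin{proof}
As $X$ is noetherian, we may pass to a finite subcover.
The set $D_{ij}$ where the germs of $s_i$ and $s_j$ differ is closed in $U_i \cap U_j$ and misses $X_{(k)}$.
By Lemma \ref{dim}, its closure in $X$ also misses $X_{(k)}$.
The $s_i$ therefore glue on the big open subset $\bigcup_i U_i \setminus \bigcup_{i,j} \overline{D_{ij}}$.
\end{proof}

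\section{A rational map}
Fix an equivalence $\Phi \colon \cC_k(X) \to \cC_l(Y)$ and a quasi-inverse $\Psi$.
We allow $l \neq k$ for the sake of Corollary \ref{codim}; an open subset of $Y$ is big if it contains $Y_{(l)}$.
In this section we attach to $\Phi$ a morphism from a big open subset of $X$ to $Y$.

\subsection{Points}
Equivalences preserve simple objects.
By Lemma \ref{simple}, there is a bijection $\phi\colon X_{(k)} \to Y_{(l)}$ with $\Phi(P_x) \simeq P_{\phi(x)}$.
Since $\Hom(F,P_x) \simeq \Hom(\Phi F, P_{\phi(x)})$, the same lemma gives
\begin{equation}\label{support}
F_x = 0 \iff (\Phi F)_{\phi(x)} = 0.
\end{equation}

\subsection{Local rings}\label{localrings}
Let $W \subset X_{(k)}$.
By the universal property, $\cC(X,W)$ is the quotient of $\cC_k(X)$ by the objects with zero stalks on $W$.
By \eqref{support}, $\Phi$ therefore descends to an equivalence
\[
\Phi_W \colon \cC(X,W) \to \cC(Y,\phi(W)), \qquad ts^{-1} \mapsto \Phi(t)\Phi(s)^{-1}.
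\]
The formula shows that these equivalences are $R$-linear and compatible with shrinking $W$.

An equivalence identifies centres.
Taking $W = \{x\}$ and using Lemma \ref{centre}, we obtain an isomorphism $\theta_x \colon \cO_{Y,\phi(x)} \to \cO_{X,x}$, characterized by
\begin{equation}\label{theta}
\Phi_x\bigl(\theta_x(b) \cdot \id_F\bigr) = b \cdot \id_{\Phi F} \qquad \text{for all } F.
\end{equation}
The data $(\phi,\theta)$ depend only on the isomorphism class of $\Phi$, and are compatible with composition of equivalences.
In particular, $\Psi$ yields $\phi^{-1}$ and the maps $\theta_x^{-1}$.

\subsection{Charts}\label{charts}
Let $U \subset X$ be open.
We say a morphism $f \colon U \to Y$ is \emph{adapted} to $\Phi$ if
\[
f(x) = \phi(x) \quad \text{and} \quad f_x^* = \theta_x \qquad \text{for all } x \in U \cap X_{(k)}.
\]
These conditions determine the germ of $f$ at each such $x$, by the following lemma.
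\begin{lem}\label{germ}
Let $f,g$ be morphisms to $Y$ defined near $x \in X$.
If $f(x) = g(x)$ and $f_x^* = g_x^*$, then $f=g$ on a neighbourhood of $x$.
\end{lem}
\begin{proof}
Near $x$, both morphisms land in the same affine open $\Spec B \subset Y$.
The $R$-algebra $B$ has finitely many generators, and the two pullbacks of each generator agree near $x$.
\end{proof}

\begin{prop}\label{map}
There is a morphism adapted to $\Phi$ whose domain is big.
\end{prop}
\begin{proof}
Let $V = \Spec B$ be an affine open subset of $Y$, and let $W = \{x \in X_{(k)} \mid \phi(x) \in V\}$.
Using Lemma \ref{hom} on both sides, define a homomorphism of $R$-algebras
\[
\alpha \colon B \longrightarrow \End_{\cC(X,W)}(\cO_X) = \varinjlim_{U \supset W} \cO_X(U),
\qquad b \longmapsto \Phi_W^{-1}\bigl(b \cdot \id_{\Phi(\cO_X)}\bigr).
\]
Since $B$ is finitely presented over $R$, the map $\alpha$ lifts to a homomorphism $B \to \cO_X(U)$ for some open $U \supset W$.
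This is a morphism $f_V\colon U \to V$.

We may assume that $U \cap X_{(k)} = W$.
Indeed, let $G$ be a coherent sheaf with support $Y \setminus V$.
By \eqref{support}, the closed set $\supp \Psi G$ meets $X_{(k)}$ exactly in the complement of $W$, and we remove it from $U$.

Let $x \in W$.
By \eqref{theta} with $F = \cO_X$, the germ of $\alpha(b)$ at $x$ is $\theta_x(b)$.
In other words, the map $B \to \cO_{X,x}$ induced by $f_V$ is the composite
\[
B \longrightarrow \cO_{Y,\phi(x)} \xrightarrow{\ \theta_x\ } \cO_{X,x}.
\]
As $\theta_x$ is an isomorphism, the preimage in $B$ of the maximal ideal is the prime corresponding to $\phi(x)$.
Hence $f_V(x) = \phi(x)$ and $(f_V)^*_x = \theta_x$, so $f_V$ is adapted.

As $V$ varies, the domains of the $f_V$ cover $X_{(k)}$.
By Lemma \ref{germ}, any two of the $f_V$ have the same germ at each point of $X_{(k)}$ where both are defined.
Now apply Lemma \ref{glue} to the sheaf of morphisms to $Y$.
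\end{proof}

\section{The Calabrese--Pirisi theorem}
We prove the two implications in turn, and then combine them.

\subsection{From an equivalence to an isomorphism}
\begin{prop}\label{hard}
For every equivalence $\Phi\colon \cC_k(X) \to \cC_l(Y)$ there is an isomorphism, adapted to $\Phi$, from a big open subset of $X$ onto a big open subset of $Y$.
\end{prop}
\begin{proof}
Proposition \ref{map} provides $f$ adapted to $\Phi$ and $g$ adapted to $\Psi$, both with big domains.
The composite $gf$ is defined near each $x \in X_{(k)}$, fixes $x$, and induces $\theta_x \theta_x^{-1} = \id$ on $\cO_{X,x}$.
By Lemma \ref{germ}, $gf$ is defined and equal to the identity on a big open $U \subset X$.
By symmetry, the same holds for $fg$ on a big open $V \subset Y$.
Then $f$ and $g$ restrict to mutually inverse isomorphisms between $U \cap f^{-1}(V)$ and $V \cap g^{-1}(U)$, and both of these subsets are big.
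\end{proof}

\subsection{From an isomorphism to an equivalence}
\begin{prop}\label{easy}
If $U \subset X$ is big, restriction is an equivalence $\cC_k(X) \to \cC_k(U)$.
\end{prop}
\begin{proof}
We have $U_{(k)} = X_{(k)}$ by Lemma \ref{dim}.
The neighbourhoods of this set contained in $U$ are cofinal, so restriction is fully faithful by Lemma \ref{hom}.
It is essentially surjective because coherent sheaves extend from $U$ to $X$.
\end{proof}

\subsection{The main theorem}
\begin{thrm}\label{main}
Let $R$ be a finitely generated algebra over a field, and let $X$, $Y$ be schemes of finite type over $R$.
There is an $R$-linear equivalence $\cC_k(X) \simeq \cC_k(Y)$ if and only if the $R$-schemes $X$ and $Y$ are isomorphic outside of dimension $k-1$.
\end{thrm}
\begin{proof}
By Lemma \ref{dim}, the second condition says that $X$ and $Y$ have isomorphic big open subsets.
Apply Propositions \ref{hard} and \ref{easy}.
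\end{proof}

For $X$ irreducible and $c \geq 0$, put $\cC^c(X) = \cC_{\dim X - c}(X)$.
As in \cite[\S 3.3]{cp}, an \emph{isomorphism in codimension $c$} is an isomorphism between open subsets whose complements have codimension greater than $c$.
\begin{cor}\label{codim}
Let $X$, $Y$ be irreducible schemes of finite type over a field $R$.
Then $\cC^c(X) \simeq \cC^c(Y)$ if and only if $X$ and $Y$ are isomorphic in codimension $c$.
\end{cor}
\begin{proof}
Take $k = \max(\dim X - c, 0)$ and $l = \max(\dim Y - c, 0)$.
The big open subsets are then those whose complement has codimension greater than $c$, so Proposition \ref{hard} gives one implication.
Conversely, big open subsets are non-empty, so an isomorphism in codimension $c$ forces $\dim X = \dim Y$.
Then $k=l$, and Proposition \ref{easy} applies.
\end{proof}

\begin{rmk}\label{base}
In \cite{cp} the two implications are also considered over an arbitrary noetherian ring $R$.
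Our argument covers this setting, for $X$ and $Y$ of finite type and finite dimension, with one extra step.

It is still true that a closed subset misses $X_{(k)}$ if and only if it has dimension less than $k$.
This suffices for Lemma \ref{simple} and for the definition of $\phi$ and $\theta$.
By \eqref{theta}, $\theta_x$ carries the annihilator of $(\Phi F)_{\phi(x)}$ onto that of $F_x$.
Let $X_{\geq k}$ be the set of points whose closure has dimension at least $k$.
Each $\xi \in X_{\geq k}$ lies in $\Spec \cO_{X,x}$ for some $x \in X_{(k)}$.
Its image $\zeta \in Y_{\geq l}$ under $\Spec \theta_x$ therefore satisfies $F_\xi = 0 \iff (\Phi F)_\zeta = 0$ for all $F$.
This property determines $\zeta$, since distinct points are distinguished by supports of coherent sheaves.
Doing the same for $\Psi$, we see that $\phi$ extends to a bijection $X_{\geq k} \to Y_{\geq l}$ satisfying \eqref{support}.

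Now replace $X_{(k)}$, $Y_{(l)}$ by $X_{\geq k}$, $Y_{\geq l}$.
Lemma \ref{glue} holds because every point of $\overline{D_{ij}}$ is a specialization of a point of $D_{ij}$.
Sections \ref{localrings} and \ref{charts} and Proposition \ref{hard} then go through unchanged.
Proposition \ref{easy} goes through whenever $U_{\geq k} = U \cap X_{\geq k}$, which is the hypothesis, due to Rydh, of \cite[Remark 3.6]{cp}.
\end{rmk}

\section{Autoequivalences}\label{autosection}
Let $\Aut(\cC_k(X))$ be the group of isomorphism classes of autoequivalences.
Let $\Aut_{\geq k}(X)$ be the group of isomorphisms between big open subsets of $X$, two being identified if they agree on a big open subset.
Let $\Pic_{\geq k}(X)$ be the group of isomorphism classes, in $\cC_k(X)$, of sheaves which are invertible on a big open subset.

By Proposition \ref{easy}, each $f \in \Aut_{\geq k}(X)$ gives an autoequivalence $f_* = (f^{-1})^*$, to which $f$ is adapted.
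By Lemma \ref{hom}, each $L \in \Pic_{\geq k}(X)$ gives an autoequivalence $L \otimes -$, to which the identity is adapted.
We let $f$ act on $\Pic_{\geq k}(X)$ by $f_*$.

\begin{thrm}\label{auto}
The map $(f,L) \mapsto L \otimes f_*(-)$ is an isomorphism of groups
\[
\Aut_{\geq k}(X) \ltimes \Pic_{\geq k}(X) \longrightarrow \Aut(\cC_k(X)).
\]
\end{thrm}
\begin{proof}
The map is a homomorphism because $f_*$ commutes with tensor products.
It is injective: from $\Phi = L \otimes f_*(-)$ we recover $L$ as $\Phi(\cO_X)$, and $f$ as the adapted morphism, which is unique by Lemma \ref{germ}.

For surjectivity, let $\Phi$ be an autoequivalence and let $f$ be given by Proposition \ref{hard}.
Composing with $(f^{-1})_*$, we may assume that $\phi$ and all the $\theta_x$ are identities.
By \eqref{theta}, each $\Phi_x$ is then $\cO_{X,x}$-linear.

Put $L = \Phi(\cO_X)$ and let $x \in X_{(k)}$.
By \eqref{stalk}, $\cO_X$ is projective in $\cC(X,x)$, and hence so is $L$.
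Thus a surjection $\cO_{X,x}^{\,n} \to L_x$ splits, and $L_x$ is free.
Its rank is one, as $\End(L_x) \simeq \cO_{X,x}$.
So $L \in \Pic_{\geq k}(X)$, and after tensoring with its inverse we may assume there is an isomorphism $\epsilon\colon \cO_X \to \Phi(\cO_X)$ in $\cC_k(X)$.

It remains to show that $\Phi$ is now isomorphic to the identity.
For $x \in X_{(k)}$, the rule $m \mapsto \Phi_x(m) \circ \epsilon$ defines an $\cO_{X,x}$-linear isomorphism, natural in $F$,
\[
\tau_{F,x}\colon F_x = \Hom_{\cC(X,x)}(\cO_X,F) \longrightarrow \Hom_{\cC(X,x)}(\cO_X,\Phi F) = (\Phi F)_x.
\]
Fix $F$ and $x$.
Choose sections $m_1,\dots,m_r$ generating $F$ on an open neighbourhood $A$ of $x$, and put $W = A \cap X_{(k)}$.
By Lemma \ref{hom}, $\Phi_W(m_i) \circ \epsilon$ is given by a section $n_i$ of $\Phi F$ near $W$, and $\tau_{F,w}(m_i) = n_i$ in the stalk at every $w \in W$.
Extend $\tau_{F,x}$ to a map $t \colon F_U \to (\Phi F)_U$, where $U \subset A$ is a neighbourhood of $x$ small enough that $t(m_i) = n_i$ for all $i$.
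Since the $m_i$ generate, $t_w = \tau_{F,w}$ for every $w \in U \cap X_{(k)}$.

By Lemma \ref{glue}, applied to $\mathcal Hom(F,\Phi F)$, the $\tau_{F,x}$ are therefore the stalks of a morphism $\tau_F \colon F \to \Phi F$ in $\cC_k(X)$.
It is invertible and natural in $F$, because both properties can be checked on stalks.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bb}
A.~Bodzenta and A.~Bondal, \emph{Reconstruction of a surface from the category of reflexive sheaves}, arXiv:2302.04635.

\bibitem{brand}
M.~Brandenburg, \emph{Rosenberg's reconstruction theorem (after Gabber)}, arXiv:1310.5978.

\bibitem{cg}
J.~Calabrese and M.~Groechenig, \emph{Moduli problems in abelian categories and the reconstruction theorem}, arXiv:1310.6600.

\bibitem{cp}
J.~Calabrese and R.~Pirisi, \emph{Gabriel's theorem and birational geometry}, arXiv:1804.04078. Statement numbers refer to the arXiv version.

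\bibitem{gabriel}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{hart}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{ks}
M.~Kashiwara and P.~Schapira, \emph{Categories and sheaves}, Grundlehren der mathematischen Wissenschaften 332, Springer, 2006.

\bibitem{mp}
S.~Meinhardt and H.~Partsch, \emph{Quotient categories, stability conditions, and birational geometry}, arXiv:0805.0492.

\bibitem{perego}
A.~Perego, \emph{A Gabriel theorem for coherent twisted sheaves}, arXiv:math/0607025.

\bibitem{rosenberg}
A.~L.~Rosenberg, \emph{The spectrum of abelian categories and reconstruction of schemes}, in: Rings, Hopf algebras, and Brauer groups, Lecture Notes in Pure and Appl. Math. 197, Dekker, 1998, 257--274.

\end{thebibliography}

\end{document}
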